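# Boundary regularity and Dirichlet heat kernels for nonlocal parabolic equations with kernels that are rough in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svinger and Weidner proved $C^s$ boundary regularity, a Hopf lemma and two-sided Dirichlet heat kernel bounds for nonlocal parabolic equations in $C^{1,\alpha}$ domains, for kernels that are Hölder continuous in space and time. We prove sharp two-sided bounds in $C^{1,\mathrm{Dini}}$ domains for kernels that are Dini continuous in space and merely measurable in time. The boundary factor is the survival probability of a one-dimensional process. Under a Dini-type condition in time, which is void for homogeneous kernels, this factor is the usual one, and we obtain $C^s$ regularity and the Hopf lemma under an optimal tail condition. No modulus of continuity in time outside the Dini class suffices. For measurable dependence on time, the possible decay exponents fill exactly the interval $(0,\min\{1,2s\})$, and $C^s$ regularity can fail at every time.

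## 1. Introduction

This article concerns the boundary behavior of solutions to

$$
\begin{cases}\partial_tu-\mathcal L_tu=f&\text{in }(-1,0)\times(\Omega\cap B_1),\\ u=0&\text{in }(-1,0)\times(B_1\setminus\Omega),\end{cases}\tag{1.1}
$$

where $\Omega\subset\mathbb R^d$ is open, $s\in(0,1)$, $d>2s$, and
$$\mathcal L_tu(x)=\mathrm{p.v.}\int_{\mathbb R^d}(u(y)-u(x))K(t,x,y)\,dy.$$
All kernels in this paper are measurable and satisfy, for some $0<\lambda\le\Lambda$,

$$
K(t,x,y)=K(t,y,x),\qquad \lambda\le K(t,x,y)|x-y|^{d+2s}\le\Lambda.\tag{1.2}
$$

Svinger and Weidner [SW25] showed that positive solutions decay like $d_\Omega^s$, where $d_\Omega=\operatorname{dist}(\cdot,\Omega^c)$. They assume that $\Omega$ is $C^{1,\alpha}$ and that, locally,

$$
|K(t+\tau,x+h,y+h)-K(t,x,y)|\le\big(\omega(|h|)+\vartheta(|\tau|)\big)|x-y|^{-d-2s}\tag{1.3}
$$

with Hölder moduli $\omega$ and $\vartheta$. Interior $C^s$ estimates need no regularity in time [BKK23], so one may hope to remove $\vartheta$ altogether. We show that this is impossible, find the sharp condition on $\vartheta$, and determine the boundary behavior when no regularity in time is assumed.

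Let $\omega:(0,\infty)\to[0,\infty)$ be bounded and nondecreasing, with $\int_0^1\omega(r)\frac{dr}r<\infty$. Our spatial assumptions are imposed at individual points $\xi$.

**(A1)** at $\xi\in\partial\Omega$: there is a half-space $H_\xi=\{(x-\xi)\cdot\nu_\xi>0\}$, $|\nu_\xi|=1$, such that
$$\Omega\,\triangle\,H_\xi\subset\{x:|(x-\xi)\cdot\nu_\xi|\le|x-\xi|\,\omega(|x-\xi|)\}.$$

**(A2)** at $\xi\in\overline\Omega$: there is a kernel $K_\xi(t,x-y)$ satisfying (1.2) such that, for all $t,x,y$,
$$|K(t,x,y)-K_\xi(t,x-y)|\le\omega(|x-\xi|+|y-\xi|)\,|x-y|^{-d-2s}.$$

Both conditions are local, since $\omega$ may be large away from $0$. Bounded $C^{1,\mathrm{Dini}}$ domains satisfy (A1). Condition (1.3) near $\xi$, with $\tau=0$ only, implies (A2). Indeed, take $K_\xi(t,h)=\frac12(K(t,\xi+h,\xi)+K(t,\xi,\xi-h))$ for small $|h|$, and $K_\xi(t,h)=\lambda|h|^{-d-2s}$ otherwise.

The dependence on time enters only through the normal marginal of the frozen kernel,

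$$
a_\xi(t,\rho)=\rho^{1+2s}\int_{\nu_\xi^\perp}K_\xi(t,\rho\nu_\xi+h')\,dh',\qquad\rho>0.
$$

It takes values in $[c_0\lambda,c_0\Lambda]$, where $c_0=c_0(d,s)>0$. Our condition on a time interval $I$ is the following, with fixed $\alpha\in(0,\min\{s,1-s\})$ and $A_0<\infty$.

**(A3)** at $\xi\in\partial\Omega$: for each $t_0\in\overline I$ there are measurable functions $a_*:(0,\infty)\to[c_0\lambda,c_0\Lambda]$ and $\chi:I\to\mathbb R$ such that, with $r=|t-t_0|^{1/(2s)}$,
$$\int_I\int_0^\infty|a_\xi(t,\rho)-\chi(t)a_*(\rho)|\Big(\frac\rho r\wedge\frac r\rho\Big)^\alpha\frac{d\rho}\rho\,\frac{dt}{|t-t_0|}\le A_0 .$$

This holds in each of the following cases.

- Condition (1.3) holds with $\int_0^1\vartheta(t)\frac{dt}t<\infty$. Take $a_*=a_\xi(t_0,\cdot)$ and $\chi=1$.
- The kernel $K_\xi(t,\cdot)$ is homogeneous of degree $-d-2s$, with arbitrary dependence on $t$. Take $a_*$ constant. This covers $K=A(t,x,y)|x-y|^{-d-2s}$ with $A$ Dini continuous in $(x,y)$ and measurable in $t$.

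### 1.1. Optimal boundary regularity

For elliptic equations, $C^s$ regularity was proved in [RS14] for the fractional Laplacian, in [RW24] for translation invariant kernels satisfying (1.2), and in [KiW24] for Hölder continuous coefficients. Stable operators in Dini-type domains are treated in [Gru24, CS25b], and [CS25b] shows that the class $C^{1,\mathrm{Dini}}$ is optimal. Grube and Ros-Oton [GR26] allow translation invariant elliptic operators more singular than (1.2), in domains with $\int_0^1\omega(r)^s\frac{dr}r<\infty$. For parabolic equations with homogeneous kernels, see [FR17] and the weighted Sobolev theory of [DR24], which allows measurable dependence on time. For general time-dependent kernels, the only result we know is [SW25].

Let $\Gamma_t(x)=t\,(t^{1/(2s)}+|x|)^{-d-2s}$ and $\operatorname{Tail}(v;R,x_0)=R^{2s}\int_{B_R(x_0)^c}|v(y)||y-x_0|^{-d-2s}dy$. We measure the data by

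$$
\mathcal T(u)=\sup_{-1<t\le0}\int_{-1}^t\frac{\operatorname{Tail}(u(\tau);\frac12,0)}{\sqrt{t-\tau}}\,d\tau,\qquad
\mathcal N(f)=\sup_{\substack{-1<t\le0\\ x\in\mathbb R^d}}\int_{-1}^t\int_{\Omega\cap B_1}\frac{\Gamma_{t-\tau}(x-y)}{\sqrt{t-\tau}}|f(\tau,y)|\,dy\,d\tau .
$$

We write $Q_R=(-R^{2s},0]\times B_R$, and $C^s_p$ for the space of functions that are $C^s$ in $x$ and $C^{1/2}$ in $t$.

**Theorem 1.1.** *Let $0\in\partial\Omega$. Assume (A1) on $\partial\Omega$, (A2) on $\overline\Omega\cap B_{3/4}$, and (A3) on $\partial\Omega\cap B_{3/4}$ with $I=(-1,0)$. Let $u$ be a weak solution to (1.1).*

*(i) We have*
$$\|u\|_{C^s_p(Q_{1/2})}\le C\big(\|u\|_{L^1(Q_1)}+\mathcal T(u)+\mathcal N(f)\big).$$

*(ii) If $f\ge0$ and $u\ge0$ in $(-1,0)\times\mathbb R^d$, then for a.e. $(t,x)\in Q_{1/2}$,*
$$u(t,x)\ge c\,d_\Omega^s(x)\int_{-1}^t\frac1{\sqrt{t-\tau+d_\Omega^{2s}(x)}}\int_{\mathbb R^d}\frac{u(\tau,y)}{(1+|y|)^{d+2s}}\,dy\,d\tau .$$

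*The constants $c,C>0$ depend only on $d,s,\lambda,\Lambda,\omega,\alpha,A_0$.*

This extends [SW25, Theorem 1.1], which requires Hölder moduli, a tail in $L^p_t$ with $p>2$, and $f\in L^q_tL^r_x$ with $\frac1q+\frac d{2sr}<\frac12$. Our hypotheses also cover the endpoint Lorentz spaces: tails in $L^{2,1}_t$, and $f\in L^{q,1}_tL^r_x$ with $\frac1q+\frac d{2sr}=\frac12$ and $q<\infty$. An endpoint of this kind was anticipated for the fractional Laplacian in [SW25, Example 6.6].

The tail condition is optimal. If $0\le u$, $0\le f$ and $u\le Cd_\Omega^s$ in $Q_{1/2}$, then (ii) shows that the integral defining $\mathcal T(u)$ is bounded for $t>-2^{-2s}$.

### 1.2. Dirichlet heat kernel estimates

Let $p^\Omega_{\eta,t}(x,y)$ be the Dirichlet heat kernel with pole at $(\eta,y)$. The estimate

$$
p^\Omega_{\eta,t}(x,y)\asymp\Big(1\wedge\frac{d_\Omega^s(x)}{\sqrt{t-\eta}}\Big)\Big(1\wedge\frac{d_\Omega^s(y)}{\sqrt{t-\eta}}\Big)\Gamma_{t-\eta}(x-y)\tag{1.4}
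$$

is due to [CKS10] for the fractional Laplacian. It was proved in [CS25a] for time-independent Hölder continuous kernels, and in [SW25, Theorem 1.3] for kernels that are Hölder continuous in space and time.

To state its replacement for measurable dependence on time, let $Y^\xi$ be the symmetric real pure jump process with independent increments and jump intensity $a_\xi(t,|\rho|)|\rho|^{-1-2s}d\rho\,dt$. For $t_0\ne t_1$ and $\delta>0$, put

$$
V_\xi(t_0,t_1;\delta)=\mathbb P\big(\delta+Y^\xi_\tau-Y^\xi_{t_0}\ge0\ \text{ for all }\tau\text{ between }t_0\text{ and }t_1\big).
$$

In analytic terms, $(t,\delta)\mapsto V_\xi(t,\eta;\delta)$, $t>\eta$, solves the one-dimensional Dirichlet problem on the half-line with initial datum $1$.

**Theorem 1.2.** *Let $\Omega\ne\mathbb R^d$, and assume (A1) and (A2) on $\partial\Omega$. Let $\bar x$ denote a boundary point closest to $x$. Then, for $x,y\in\Omega$ and $0\le\eta<t\le1$,*

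$$
p^\Omega_{\eta,t}(x,y)\asymp V_{\bar x}(t,\eta;d_\Omega(x))\;V_{\bar y}(\eta,t;d_\Omega(y))\;\Gamma_{t-\eta}(x-y),\tag{1.5}
$$

*with constants depending only on $d,s,\lambda,\Lambda,\omega$. Moreover, (1.4) holds if and only if*

$$
V_\xi(t_0,t_1;\delta)\asymp1\wedge\frac{\delta^s}{\sqrt{|t_1-t_0|}}\tag{1.6}
$$

*uniformly in $\xi\in\partial\Omega$, $t_0,t_1\in[0,1]$ and $\delta>0$. This is the case if (A3) holds on $\partial\Omega$ with $I=(0,1)$.*

### 1.3. Optimality in time

Kernels that are rough in space can destroy $C^s$ regularity [RS16]. The next theorem shows that roughness in time alone does so, even for kernels of the form

$$
K(t,x,y)=A(t,|x-y|)\,|x-y|^{-d-2s},\qquad0<\inf A\le\sup A<\infty.\tag{1.7}
$$

For each fixed $t$, the corresponding elliptic operator has boundary exponent $s$ by [RW24].

**Theorem 1.3.** *Let $\Omega\neq\mathbb R^d$ satisfy (A1) on $\partial\Omega$; for instance, let $\Omega$ be a ball. For a kernel (1.7), consider the bounded solution $u(t,x)=\int_\Omega p^\Omega_{-1,t}(x,y)\,dy$.*

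*(i) Let $\vartheta:[0,\infty)\to[0,\frac12]$ be a concave modulus of continuity with $\int_0^1\vartheta(t)\frac{dt}t=\infty$. There are coefficients $A^+$ and $A^-$, with values in $[\frac12,\frac32]$ and $|A^\pm(t,\rho)-A^\pm(t',\rho)|\le\vartheta(|t-t'|)$, such that as $d_\Omega(x)\to0$,*
$$u(0,x)/d_\Omega^s(x)\to\infty\ \text{ for }A^+,\qquad u(0,x)/d_\Omega^s(x)\to0\ \text{ for }A^-.$$

*(ii) There is a kernel (1.7) with $u(0,x)\asymp(1\wedge d_\Omega(x))^\gamma$ if and only if $0<\gamma<\min\{1,2s\}$.*

*(iii) There are a kernel (1.7) and $c,\varepsilon>0$ such that $u(t,x)\ge c\,(1\wedge d_\Omega(x))^{s-\varepsilon}$ for every $t\in(-1,0]$ and $x\in\Omega$.*

For related questions about random walks with non-identically distributed steps, see [AB11, DSW18].

### 1.4. Strategy of the proofs

We reverse the order of [SW25]: we estimate the heat kernel first and deduce regularity from it.

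The first step is a factorization of the heat kernel into two survival probabilities and $\Gamma$. For time-independent operators this idea is from [BGR10]; see also [CS25a]. We include a short proof for measurable time-dependent kernels.

The main step compares the survival probability of $(K,\Omega)$ with that of $(K_\xi,H_\xi)$. We exchange the two problems on one dyadic time interval after another, as in Lindeberg's replacement method. The exchange at scale $r$ causes a relative error of order essentially $\omega(r)$. This argument does not use the decay rate of solutions, which is why it needs no regularity in time.

On the half-line we then compute the logarithmic derivative of suitable moments of the heat kernel. This gives both the sufficiency of (A3) and most of the counterexamples.

### 1.5. Outline

Section 2 collects known results and proves the factorization. Section 3 treats the half-space, and Section 4 contains the freezing argument. Theorems 1.2, 1.1 and 1.3 are proved in Sections 5, 6 and 7, respectively.

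## 2. Preliminaries

### 2.1. Notation and weak solution concept

We write $\langle x\rangle=1+|x|$ and, for $z=(t,x)$, we write $|z|_p=\max\{|t|^{1/(2s)},|x|\}$ and $Q_R(z)=z+Q_R$. The $L^2$ pairing is $(\cdot,\cdot)$. We use without comment that $\int\Gamma_t$ is constant and that $\Gamma_t*\Gamma_\tau\le C\Gamma_{t+\tau}$. Unless stated otherwise, constants depend only on $d,s,\lambda,\Lambda$ and the parameters in the hypotheses in force.

Weak solutions in $I\times U$ are defined as in [SW25, Definition 2.1], through the form
$$\mathcal E^K_t(u,v)=\tfrac12\iint(u(x)-u(y))(v(x)-v(y))K(t,x,y)\,dx\,dy$$
and test functions with values in $H^s_U=\{v\in H^s(\mathbb R^d):v=0\text{ a.e. outside }U\}$. If $f$ is only integrable, we use bounded test functions. Solutions with $f=0$ are called *caloric*. We use the weak maximum principle freely.

An open set $D$ is *$\kappa$-fat* if $D\cap B_r(x)$ contains a ball of radius $\kappa r$ for all $x\in\overline D$ and $r\le1$. In this case $|\partial D|=0$, by the Lebesgue density theorem. If (A1) holds at $\xi$, and $r_0\le1$ satisfies $\omega(r_0)\le\frac14$, then

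$$
B_{\rho/4}(\xi+\rho\nu_\xi)\subset\Omega\cap H_\xi\qquad\text{for }0<\rho\le r_0/2.\tag{2.1}
$$

Hence (A1) on $\partial\Omega$ implies that $\Omega$ is fat.

### 2.2. Auxiliary results for weak solutions

For an open set $D$, let $P^D_{\eta,t}$ be the solution operator of the Dirichlet problem in $D$ with initial time $\eta$. Let $p^D_{\eta,t}(x,y)\ge0$ be its kernel, extended by zero. Put

$$
S^D_{\eta,t}(y)=\int p^D_{\eta,t}(x,y)\,dx,\qquad \hat S^D_{\eta,t}(x)=\int p^D_{\eta,t}(x,y)\,dy .
$$

We use the following known facts.

**(F1)** The kernel $p^D$ is continuous for $x,y\in D$, caloric in $(t,x)$, and satisfies the Chapman–Kolmogorov identity. Also $S^D,\hat S^D\le1$. Replacing $K(t,\cdot,\cdot)$ by $K(-t,\cdot,\cdot)$ turns $p^D_{\eta,t}(x,y)$ into $p^D_{-t,-\eta}(y,x)$. We call this *time reversal*. It exchanges $S$ and $\hat S$.

**(F2)** We have $p^D_{\eta,t}(x,y)\le C\Gamma_{t-\eta}(x-y)$. If $d_D(x),d_D(y)\ge a(t-\eta)^{1/(2s)}$, then $p^D_{\eta,t}(x,y)\ge c_a\Gamma_{t-\eta}(x-y)$. In particular, $S^D_{\eta,t}$ and $\hat S^D_{\eta,t}$ are bounded below at such points.

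For (F1) and (F2) see [SW25, Propositions 9.1 and 9.2], which rest on [LW25]. They are stated there for bounded domains. Connectedness is not used, and unbounded sets follow by exhaustion.

**(F3)** Let $v$ be caloric in $Q_R(z_0)\cap(\mathbb R\times D)$ and vanish in the rest of $Q_R(z_0)$. Then $|v|$ is a subsolution in $Q_R(z_0)$, and by [KaW24, Theorem 1.8 and (5.1)],
$$\sup_{Q_{R/2}(z_0)}|v|\le C\int_{t_0-R^{2s}}^{t_0}\int_{\mathbb R^d}\frac{|v(t,y)|}{(R+|y-x_0|)^{d+2s}}\,dy\,dt .$$

**(F4)** Let $R\le1$, let (A2) hold on $B_R(x_0)$, and let $v$ be caloric in $Q_R(z_0)$. Then for $z\in Q_R(z_0)$,
$$|v(z)-v(z_0)|\le C\Big(\frac{|z-z_0|_p}R\Big)^s\Big(\sup_{Q_R(z_0)}|v|+\sup_{t_0-R^{2s}<t\le t_0}\operatorname{Tail}(v(t);R,x_0)\Big).$$
This is [BKK23, Theorem 1.2] with exponent $s<\min\{1,2s\}$. That theorem only requires $K$ to be close, on small cylinders, to a kernel invariant under translations in space.

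### 2.3. Factorization for measurable kernels

In this subsection $D$ is $\kappa$-fat, $K$ satisfies only (1.2), and we drop the superscript $D$.

**Lemma 2.1.** *There is $\varepsilon_0\in(0,1)$ such that, for $\eta<\tau\le t\le\eta+1$ and $x,y\in D$,*

$$
S_{\eta,t}(y)\le S_{\eta,\tau}(y)\le C\Big(\frac{t-\eta}{\tau-\eta}\Big)^{1-\varepsilon_0}S_{\eta,t}(y),\tag{2.2}
$$

$$
p_{\eta,t}(x,y)\asymp\hat S_{\eta,t}(x)\,S_{\eta,t}(y)\,\Gamma_{t-\eta}(x-y).\tag{2.3}
$$

*The time-reversed form of (2.2) holds for $\hat S$.*

*Proof.* Let $\eta=0$, $r=t^{1/(2s)}$ and $S(\tau)=S_{0,\tau}(y)$. By (F1), $S$ is nonincreasing.

**Step 1.** Put $J=\frac\lambda{2t}\Gamma_t$ and $K'=K-J(x-y)$. Then $K'$ satisfies (1.2) with $\lambda/2$ in place of $\lambda$. Moreover $\mathcal Lv=\mathcal L'v+J*v-\|J\|_1v$, and $\|J\|_1=C/t$. Duhamel's formula gives

$$
p_{0,t}(x,y)\ge\frac ct\int_0^t\int_D\int_Dp'_{\tau,t}(x,z)\,\Gamma_t(z-w)\,p_{0,\tau}(w,y)\,dw\,dz\,d\tau.\tag{2.4}
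$$

For $w\in D$, choose a ball of radius $\kappa r$ in $D\cap B_r(w)$, and let $B^w$ be the concentric ball of half the radius. By (F2), $S'_{\tau,t}\ge c$ on $B^w$. Integrating (2.4) in $x$ and restricting to $z\in B^w$, we get

$$
tS(t)\ge\varepsilon_0\int_0^tS(\tau)\,d\tau\tag{2.5}
$$

for some $\varepsilon_0\in(0,1)$. Thus $t^{-\varepsilon_0}\int_0^tS$ is nondecreasing, and
$$\tau S(\tau)\le\int_0^\tau S\le(\tau/t)^{\varepsilon_0}\int_0^tS\le\varepsilon_0^{-1}(\tau/t)^{\varepsilon_0}\,tS(t).$$
This proves (2.2).

**Step 2.** Apply (F3) to $p_{0,\cdot}(\cdot,y)$ at $(t,x)$. If $|x-y|\le2r$, take $R=r/2$. Otherwise take $R=|x-y|/2$ and extend the function by zero to negative times. The extension is caloric in $D\cap B_R(x)$, because the initial datum vanishes there. With (2.5) we obtain

$$
p_{0,t}(x,y)\le C(r+|x-y|)^{-d-2s}\int_0^tS\le CS(t)\,\Gamma_t(x-y).\tag{2.6}
$$

Use (2.6) on $(0,t/2)$ and its time reversal on $(t/2,t)$. The Chapman–Kolmogorov identity and (2.2) then give the upper bound in (2.3).

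**Step 3.** By (2.6), there is $N$ such that $\int_{B_{Nr}(y)}p_{0,\tau}(w,y)\,dw\ge S(\tau)/2$ for all $\tau\le t$. Restrict (2.4) to $\tau<t/2$, $z\in B^y$ and $w\in B_{Nr}(y)$. Then (F2) gives
$$p_{0,t}(x,y)\ge c\,r^{-d}S(t)\qquad\text{for }x\in B^y.$$
Now divide $(0,t)$ into three equal intervals. Use this bound on the first, the lower bound of (F2) on the second, and the time reversal of this bound on the third. The Chapman–Kolmogorov identity gives the lower bound in (2.3). ∎

**Lemma 2.2.** *Let $0<t\le T\le1$ and $0\le\eta\le t/2$. For $y,z\in D$ with $|y-z|\le2t^{1/(2s)}$,*
$$\frac{S_{\eta,T}(z)}{S_{\eta,t}(z)}\asymp\frac{S_{0,T}(y)}{S_{0,t}(y)}.$$

*Proof.* Set $S_{T,T}=\mathbf 1_D$. By the Chapman–Kolmogorov identity and (2.3), the left side is comparable to
$$\int S_{t,T}(x)\,\hat S_{\eta,t}(x)\,\Gamma_{t-\eta}(x-z)\,dx .$$
Here $\hat S_{\eta,t}\asymp\hat S_{0,t}$ by Lemma 2.1, and $\Gamma_{t-\eta}(x-z)\asymp\Gamma_t(x-y)$. After these replacements, the integral is comparable to the right side for the same reason. ∎

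## 3. Translation invariant case

In this section $K=K_0(t,x-y)$. Let $X$, with $X_0=0$, be the symmetric pure jump process with independent increments and jump intensity $K_0(t,h)\,dh\,dt$.

**Lemma 3.1.** *If $D$ is open and $|\partial D|=0$, then for measurable $\mu,g\ge0$,*
$$(P^D_{0,t}\mu,g)=\int\mu(y)\,\mathbb E\big[g(y+X_t);\ y+X_\tau\in\overline D\text{ for all }\tau\in[0,t]\big]\,dy .$$

*Proof.* We may assume $\mu\in L^2(D)$ and $g\in L^2$. For $D=\mathbb R^d$ the formula follows by Fourier transform. Let $u_n$ solve $\partial_tu_n-\mathcal L_tu_n+n\mathbf 1_{D^c}u_n=0$ in $\mathbb R^d$ with datum $\mu$. The Feynman–Kac formula for bounded potentials gives
$$(u_n(t),g)=\int\mu(y)\,\mathbb E\Big[g(y+X_t)\,e^{-n\int_0^t\mathbf 1_{D^c}(y+X_\tau)d\tau}\Big]dy .$$
The energy estimate bounds $u_n$ in $L^2_tH^s_x$ and shows that $u_n\mathbf 1_{D^c}\to0$ in $L^2_{t,x}$. So the decreasing limit of $u_n$ is the weak solution $P^D_{0,t}\mu$. On the right side we obtain the event that $y+X_\tau\in D$ for a.e. $\tau$. This agrees almost surely with the stated event, because the paths are right-continuous, spend no time in $\partial D$, and do not jump at time $t$. ∎

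Let $H=\{x_d>0\}$ and $Y=X\cdot e_d$, and let $a$ and $V$ be the corresponding objects from Section 1. The generator of $Y$ is
$$\ell_tb(\rho)=\int_0^\infty\Delta_hb(\rho)\,a(t,h)\,\frac{dh}{h^{1+2s}},\qquad\Delta_hb(\rho)=b(\rho+h)+b(\rho-h)-2b(\rho).$$

Fix $\delta\in(0,1]$, and write
$$r=t^{1/(2s)},\qquad\sigma(t)=S^H_{0,t}(\delta e_d),\qquad\mu_t(\rho)=\int p^H_{0,t}((x',\rho),\delta e_d)\,dx'.$$
By Lemma 3.1, $\mu_t$ is the density of $\delta+Y_t$ on the event of survival, and $\sigma(t)=V(0,t;\delta)$. This holds for every $\delta$, not only almost every $\delta$: against a bounded nonnegative nondecreasing function of $\rho$, one side is continuous in $\delta$ and the other is monotone.

For $\delta^{2s}\le t\le1$, (2.3) and (F2) give

$$
\mu_t(\rho)\le C\sigma(t)\frac t{(r+\rho)^{1+2s}}\ \text{ on }(0,\infty),\qquad\mu_t\ge c\,\frac{\sigma(t)}r\ \text{ on }[r,2r],\qquad\sigma(\delta^{2s})\asymp1.\tag{3.1}
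$$

**Lemma 3.2.** *Let $(2s-1)_+<\beta<2s$. Let $b\in C(\mathbb R)$ satisfy $b\asymp\rho_+^\beta$ and $\int_0^\infty|\Delta_hb(\rho)|h^{-1-2s}dh\le C|\rho|^{\beta-2s}$. Then $m_b(t)=\int b\,\mu_t$ is absolutely continuous on $[\delta^{2s},1]$, and on this interval*
$$m_b(t)\asymp r^\beta\sigma(t),\qquad m_b'(t)=\int_0^\infty\mu_t\,\ell_tb\,d\rho .$$

*Proof.* The first claim follows from (3.1). Let $b_\epsilon=b*\varphi_\epsilon$, with a mollifier supported in $(0,\epsilon)$. Then $b_\epsilon$ is smooth and vanishes on $(-\infty,0]$. Dynkin's formula, stopped when $\delta+Y$ leaves $[0,\infty)$, gives the integrated identity for $b_\epsilon$. The expectations involved are finite because $\beta<2s$. The functions $\ell_tb_\epsilon=\varphi_\epsilon*\ell_tb$ converge to $\ell_tb$ in $L^1_{\rm loc}$ and are uniformly bounded on $[1,\infty)$. By (3.1) we may pass to the limit. ∎

**Proposition 3.3.** *If $a$ satisfies (A3) on an interval $I$ of length at most $1$, then (1.6) holds for $t_0,t_1\in\overline I$.*

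*Proof.* By translation and time reversal, assume $t_0=0<t_1$. By (F2) we may assume $\delta^{2s}<t_1$. Increasing $\alpha$ slightly weakens (A3), so we may also assume $2s+\alpha\ne1$.

By [RW24, Theorem 1.4], the operator with kernel $a_*(|h|)|h|^{-1-2s}$ has a harmonic function $b$ on $(0,\infty)$ with $b\asymp\rho_+^s$ on $\mathbb R$. It satisfies $[b]_{C^s(\mathbb R)}\le C$; see also [GR26, Proposition 3.2]. Since $\alpha<s$, the interior Schauder estimate for globally Hölder continuous solutions [FR24, Section 2.4] gives, after scaling, $[b]_{C^{2s+\alpha}([\rho/2,3\rho/2])}\le C\rho^{-s-\alpha}$. Hence
$$|\Delta_hb(\rho)|\le Ch^s\,(1\wedge h/|\rho|)^{s+\alpha},$$
and Lemma 3.2 applies with $\beta=s$. As $s+\alpha<1$, (3.1) yields
$$\int_0^\infty\mu_t\,|\Delta_hb|\,d\rho\le C\sigma(t)\,h^s(1\wedge h/r)^{s+\alpha}.$$

On $(0,\infty)$, the function $\ell_tb$ does not change if $a$ is replaced by $a-\chi a_*$. Since $\sigma(t)r^{-s}\asymp m_b(t)/t$, we get
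$$|(\log m_b)'(t)|\le\frac Ct\int_0^\infty|a(t,h)-\chi(t)a_*(h)|\Big(\frac hr\wedge\frac rh\Big)^\alpha\frac{dh}h .$$
By (A3), it follows that $\sqrt{t_1}\,\sigma(t_1)\asymp m_b(t_1)\asymp m_b(\delta^{2s})\asymp\delta^s$. ∎

Without (A3) we have the following bounds.

**Proposition 3.4.** *There is $\varepsilon>0$ such that, for $\delta\le r\le1$,*
$$c\,(\delta/r)^{\min\{1,2s\}-\varepsilon}\le\sigma(t)\le C(\delta/r)^\varepsilon .$$

*Proof.* By (F2), $\mathbb P(Y_{2t}-Y_t<-2r)\ge c$. With (3.1) this gives $\sigma(2t)\le(1-c)\sigma(t)$, and the upper bound follows by iteration.

Estimate (2.2) gives $\sigma(t)\ge c(\delta/r)^{2s(1-\varepsilon_0)}$, which is the lower bound if $s\le\frac12$. If $s>\frac12$, apply Lemma 3.2 to $b=\rho_+$. Here $\Delta_hb=(h-|\rho|)_+$, so $\ell_tb\asymp|\rho|^{1-2s}$, and (3.1) gives $m_b'\ge c\,m_b/t$. Therefore $r\sigma(t)\ge c\,\delta\,(t/\delta^{2s})^c$. ∎

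## 4. Freezing estimates

We keep the notation $K_0$ and $H$. We write $P^{K,D}$ when the kernel needs to be displayed. The first lemma compares two problems on a single time interval. Its essential feature is that the error is linear in $\epsilon$.

**Lemma 4.1.** *Let $q,\beta>0$ with $q+\beta<2s$. Let $D$ be open with $|\partial D|=0$, and suppose that*
$$|K(t,x,y)-K_0(t,x-y)|\le\epsilon\,\frac{(1+|x|+|y|)^\beta}{|x-y|^{d+2s}},\qquad D\triangle H\subset\{|x_d|\le\epsilon\langle x\rangle^{1+\beta}\}.$$
*If $0\le\mu\le\Gamma_1$ and $0\le g\le\langle x\rangle^q$, then*
$$\big|(P^{K,D}_{0,1}\mu,g)-(P^{K_0,H}_{0,1}\mu,g)\big|\le C\epsilon .$$

*Proof.* By monotone convergence, we may assume that $g$ has compact support.

**Step 1: changing the kernel.** Let $u(t)=P^{K,D}_{0,t}\mu$ and $v(t)=(P^{K_0,D}_{t,1})^*g$. Testing each equation with the other solution gives
$$(P^{K,D}_{0,1}\mu,g)-(P^{K_0,D}_{0,1}\mu,g)=-\int_0^1\mathcal E_t^{K-K_0}(u,v)\,dt .$$
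By (F2), $0\le u\le C\langle x\rangle^{-d-2s}$ and $0\le v\le C\langle x\rangle^q$. By symmetry, the pairs with $|x-y|>1$ therefore contribute at most
$$C\epsilon\iint_{|x-y|>1}\langle x\rangle^{q+\beta-d-2s}\,|x-y|^{q+\beta-d-2s}\,dx\,dy\le C\epsilon .$$

For $j\in\mathbb Z^d$, let $\zeta$ be a $1$-Lipschitz cutoff that equals $1$ on $B_{d+1}(j)$ and vanishes outside $B_{d+2}(j)$. Testing with $\zeta^2u$ gives
$$\int_0^1\mathcal E^K_t(\zeta u,\zeta u)\,dt\le\|\zeta\mu\|_2^2+C\int_0^1\!\iint u(x)u(y)\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{d+2s}}\,dx\,dy\,dt\le C\langle j\rangle^{-2(d+2s)}.$$
In the same way, $\int_0^1\mathcal E^{K_0}_t(\zeta v,\zeta v)\,dt\le C\langle j\rangle^{2q}$. By the Cauchy–Schwarz inequality, the pairs with $|x-y|\le1$ contribute at most $C\epsilon\sum_j\langle j\rangle^{\beta+q-d-2s}\le C\epsilon$.

**Step 2: changing the domain.** Let $J_0$ be independent of $X$, with density proportional to $\Gamma_1$. Let $E$ be the event that the path $J_0+X$ stays in exactly one of the sets $\overline D$, $\overline H$ during $[0,1]$. By Lemma 3.1,
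$$\big|(P^{K_0,D}_{0,1}\mu,g)-(P^{K_0,H}_{0,1}\mu,g)\big|\le C\,\mathbb E\big[\langle J_0+X_1\rangle^q;E\big].$$

Let $J_1,\dots,J_N$ be the jumps of $X$ of length greater than $1$, occurring at times $\tau_1<\dots<\tau_N$. Let $Z$ be $X$ with these jumps removed. Then $N$ is Poisson with bounded mean. The process $Z$ is an independent martingale with bounded jumps and bounded variance, so $Z^*=1+\sup_{[0,1]}|Z|$ has bounded moments of every order.

Condition on $\mathcal F=\sigma(Z,N,\tau_1,\dots,\tau_N)$. Then $J_0,\dots,J_N$ are independent, with densities at most $C\Gamma_1$. Hence $W_j=J_0+\dots+J_j$ has density at most $C^{j+1}\Gamma_1$.

The times $\tau_i$ divide $[0,1]$ into intervals $I_0,\dots,I_N$. On $I_j$ the path equals $W_j+Z_t$, and $\langle W_j+Z_t\rangle\le Z^*\langle W_j\rangle$. Put
$$z_j=\inf_{t\in I_j}Z_t\cdot e_d,\qquad\epsilon_j=\epsilon\,(Z^*\langle W_j\rangle)^{1+\beta}.$$
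If $W_j\cdot e_d+z_j>\epsilon_j$, the path stays in $D\cap H$ during $I_j$. If $W_j\cdot e_d+z_j<-\epsilon_j$, it leaves $\overline D\cup\overline H$. Thus $E\subset\bigcup_jE_j$, where $E_j=\{|W_j\cdot e_d+z_j|\le\epsilon_j\}$.

For any $z\in\mathbb R$ and $l>0$, summing over dyadic annuli gives
$$\int_{\{|x_d+z|\le l\langle x\rangle^{1+\beta}\}}\langle x\rangle^{q-d-2s}\,dx\le Cl\sum_{k\ge0}2^{k(q+\beta-2s)}\le Cl .$$
Also $\langle J_0+X_1\rangle\le Z^*\langle W_j\rangle\prod_{i>j}\langle J_i\rangle$, and $\mathbb E[\langle J_i\rangle^q\mid\mathcal F]\le C$. Therefore
$$\mathbb E\big[\langle J_0+X_1\rangle^q;E_j\mid\mathcal F\big]\le C^{N+1}\epsilon\,(Z^*)^{q+1+\beta}.$$
Summing over $j\le N$ and taking expectations gives the bound $C\epsilon$. ∎

In the next proposition $\omega$ need not satisfy the Dini condition.

**Proposition 4.2.** *Let $\omega$ be nondecreasing, with $\omega\le\omega_0$ and $\omega(r_0)\le\frac14$ for some $r_0\in(0,1]$. Let $D$ be $\kappa$-fat, and let (A1) and (A2) hold for $D$ and $K$ at $\xi=0$, with half-space $H$ and frozen kernel $K_0$. Let $y=\delta e_d$ satisfy $d_D(y)\ge\kappa\delta$, and let $\delta^{2s}\le T\le1$. Then*
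$$\Big|\log\frac{S^{K,D}_{0,T}(y)}{V(0,T;\delta)}\Big|\le C\Big(1+\int_\delta^1\omega(r)\frac{dr}r\Big),\qquad C=C(d,s,\lambda,\Lambda,\kappa,r_0,\omega_0).$$

*Proof.* Write $S(t)=S^{K,D}_{0,t}(y)$, $\sigma(t)=S^{K_0,H}_{0,t}(y)$ and $g_t=S^{K_0,H}_{t,T}$, with $g_T=\mathbf 1_H$. For $\delta^{2s}\le t\le T$, define
$$\Phi(t)=\int p^{K,D}_{0,t}(x,y)\,g_t(x)\,dx .$$
This is the mass that survives if we use $(K,D)$ before time $t$ and $(K_0,H)$ afterwards. Let $r=t^{1/(2s)}$ and $q=2s(1-\varepsilon_0)$.

**Step 1.** We claim that

$$
g_t(x)\le C\,\frac{\sigma(T)}{\sigma(t)}\,\langle x/r\rangle^q,\qquad\Phi(t)\asymp S(t)\,\frac{\sigma(T)}{\sigma(t)}.\tag{4.1}
$$

Put $t'=\min\{2t\langle x/r\rangle^{2s},T\}$. Then $g_t(x)\le C\sigma(T)/\sigma(t')$. This is trivial if $t'=T$, and otherwise follows from Lemma 2.2 in $H$. The first claim now follows from (2.2).

By (2.3), $p^{K,D}_{0,t}(\cdot,y)\le CS(t)\Gamma_t$. As $q<2s$, this gives the upper bound for $\Phi$.

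By (2.1), there is a ball of radius $cr$ in $B_r$ whose double lies in $D\cap H$. On this ball, $p^{K,D}_{0,t}(\cdot,y)\ge cS(t)r^{-d}$ by (2.3) and (F2). On it we also have $g_t\ge c\,\sigma(T)/\sigma(t)$, by (F2) and, when $2t\le T$, Lemma 2.2. This proves (4.1).

**Step 2.** Let $2t\le T$ and $\mu=p^{K,D}_{0,t}(\cdot,y)$. Then
$$\Phi(2t)=(P^{K,D}_{t,2t}\mu,g_{2t}),\qquad\Phi(t)=(P^{K_0,H}_{t,2t}\mu,g_{2t}).$$
Put $\beta=(2s-q)/2$ and $\tilde\omega(r)=\sup_{L\ge1}L^{-\beta}\omega(Lr)$. Rescale space by $r$ and time by $t$. Then Lemma 4.1 applies with $\epsilon=\tilde\omega(r)$. By Step 1 and (2.2),
$$|\Phi(2t)-\Phi(t)|\le C\tilde\omega(r)\,S(t)\frac{\sigma(T)}{\sigma(t)}\le C\tilde\omega(r)\min\{\Phi(t),\Phi(2t)\}.$$
Hence $|\log\Phi(2t)-\log\Phi(t)|\le C\tilde\omega(r)$.

**Step 3.** Let $t_k=2^{-k}T$ and $r_k=t_k^{1/(2s)}$, and choose $n$ with $\delta^{2s}\le t_n<2\delta^{2s}$. By (4.1) and (F2), $\Phi(t_0)\asymp S(T)$ and $\Phi(t_n)\asymp\sigma(T)$. With $\theta=2^{1/(2s)}$, we have
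$$\sum_{k=1}^n\tilde\omega(r_k)\le\sum_{i\ge0}\theta^{-i\beta}\sum_{k=1}^n\omega(\theta^{i+1}r_k)\le C\sum_{i\ge0}\theta^{-i\beta}\Big(1+i+\int_\delta^1\omega(r)\frac{dr}r\Big).$$
Summing the estimate of Step 2 over $k$ completes the proof. ∎

## 5. Dirichlet heat kernel bounds

From now on $\omega$ is again a Dini modulus.

**Corollary 5.1.** *Let $D$ be $\kappa$-fat, let $x\in D$, and let (A1) and (A2) hold at a point $\xi\in\partial D$ closest to $x$. Then, for $0<t-\eta\le1$,*
$$S^D_{\eta,t}(x)\asymp V_\xi(\eta,t;d_D(x)),\qquad\hat S^D_{\eta,t}(x)\asymp V_\xi(t,\eta;d_D(x)).$$
*If (A3) holds at $\xi$ on $(\eta,t)$, then both are comparable to $1\wedge d_D^s(x)(t-\eta)^{-1/2}$.*

*Proof.* Since $B_{d_D(x)}(x)\subset D$ and $\omega(0+)=0$, condition (A1) forces $x=\xi+d_D(x)\nu_\xi$. If $d_D^{2s}(x)\ge t-\eta$, all the quantities are comparable to $1$ by (F2). Otherwise apply Proposition 4.2, its time reversal, and Proposition 3.3. ∎

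*Proof of Theorem 1.2.* Estimate (1.5) follows from (2.3) and Corollary 5.1. Hence (1.6) implies (1.4). By Proposition 3.3, (A3) implies (1.6).

Conversely, assume (1.4). Integrating it and using fatness, we find that $S^\Omega_{\eta,t}$ and $\hat S^\Omega_{\eta,t}$ are comparable to $1\wedge d_\Omega^s(t-\eta)^{-1/2}$. For $\delta\le r_0/2$, the point $y=\xi+\delta\nu_\xi$ has $d_\Omega(y)\asymp\delta$ by (2.1). If also $\delta^{2s}\le|t_1-t_0|$, Proposition 4.2 gives (1.6). In the remaining cases, both sides of (1.6) are comparable to $1$. ∎

## 6. $C^s$ regularity and Hopf lemma

We work under the assumptions of Theorem 1.1.

**Lemma 6.1.** *Let $z_0\in Q_{1/2}$ and $R\le\frac18$. Let $v$ be caloric in $Q_R(z_0)\cap(\mathbb R\times\Omega)$. Suppose that $|v|\le1\wedge(d_\Omega/R)^s$ in $Q_R(z_0)$, and that $\operatorname{Tail}(v(t);R,x_0)\le1$ for the corresponding times. Then*
$$|v(z)-v(z_0)|\le C(|z-z_0|_p/R)^s\qquad\text{for }z\in Q_R(z_0).$$

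*Proof.* Let $\delta=d_\Omega(x_0)\wedge R$. In $Q_R(z_0)$ we have $|v(t,x)|\le((\delta+|x-x_0|)/R)^s$. This proves the claim if $|z-z_0|_p\ge\delta$. It also bounds $\sup_{Q_\delta(z_0)}|v|$ and $\operatorname{Tail}(v(t);\delta,x_0)$ by $C(\delta/R)^s$. So the remaining case follows from (F4) in $Q_\delta(z_0)$. ∎

*Proof of Theorem 1.1(i).* Normalize so that $\|u\|_{L^1(Q_1)}+\mathcal T(u)+\mathcal N(f)\le1$.

**Step 1: potentials.** Let $F$ vanish outside $(-1,0)\times(\Omega\cap B_1)$, with $\mathcal N(F)\le C$. Put
$$\mathcal PF(t)=\int_{-1}^tP^\Omega_{\tau,t}F(\tau)\,d\tau .$$
Then $|\mathcal PF|\le C$ by (F2). Integrating the definition of $\mathcal N(F)$ over $x\in B_2$ shows that $F\in L^1$. The potentials of the truncations of $F$ are uniformly bounded, so their energies are at most $C\|F\|_{L^1}$. Hence $\mathcal PF$ is a weak solution in $(-1,0)\times\Omega$ with right-hand side $F$.

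Let $G(t,x)=t^{-1/2}\Gamma_t(x)\mathbf 1_{t>0}$, and set $p^\Omega_{\tau,t}=0$ for $t\le\tau$. For $x\in B_{5/8}$ and $-1\le\tau<t\le0$,

$$
p^\Omega_{\tau,t}(x,y)\le C\,d^s_\Omega(x)\,G(t-\tau,x-y).\tag{6.1}
$$

If $d_\Omega(x)<\frac18$, this follows from (2.3) and Corollary 5.1. Otherwise it follows from (F2).

Let $z,z_0\in Q_{1/2}$ with $t\le t_0$, and let $\tau<t_0$. We claim that

$$
|p^\Omega_{\tau,t}(x,y)-p^\Omega_{\tau,t_0}(x_0,y)|\le C|z-z_0|_p^s\,\big(G(t-\tau,x-y)+G(t_0-\tau,x_0-y)\big).\tag{6.2}
$$

Put $R=\frac18(t_0-\tau)^{1/(2s)}$. If $|z-z_0|_p\ge R$, apply (F2) to each term. Otherwise apply Lemma 6.1 to $p^\Omega_{\tau,\cdot}(\cdot,y)$ divided by $C\Gamma_{t_0-\tau}(x_0-y)$. Its pointwise hypothesis follows from (6.1) and (F2). Its tail hypothesis holds because the tail of the heat kernel at time $t$ is at most $C(\Gamma_{R^{2s}}*\Gamma_{t-\tau})(x_0-y)$.

Integrating (6.2) against $|F|$ gives $\|\mathcal PF\|_{C^s_p(Q_{1/2})}\le C$.

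**Step 2: truncation.** Applying (F3) to $u-\mathcal Pf$ on small cylinders gives $|u|\le C$ in $Q_{7/8}$. In $(-1,0)\times(\Omega\cap B_{5/6})$, the function $u\mathbf 1_{B_{7/8}}$ solves the equation with right-hand side
$$F(t,x)=f(t,x)+\int_{B_{7/8}^c}u(t,y)K(t,x,y)\,dy .$$
Extend $F$ by zero. Since $|F|\le|f|+C\operatorname{Tail}(u(t);\frac12,0)$, we have $\mathcal N(F)\le C$.

Let $\eta=-(7/8)^{2s}$ and $v=u\mathbf 1_{B_{7/8}}-\mathcal PF$. Then $|v|\le C$ on $(\eta,0]\times\mathbb R^d$. Moreover, $v$ vanishes outside $\Omega$ and is caloric in $\Omega\cap B_{5/6}$.

**Step 3: a barrier.** The set $D=\Omega\cup(\mathbb R^d\setminus\overline{B_{4/5}})$ is fat. It satisfies (A1) on $\partial\Omega\cap B_{3/4}$, once $\omega$ is increased for $r\ge1/20$. The function $(t,x)\mapsto\hat S^D_{\eta,t}(x)$ is caloric in $D$ with initial datum $1$, and it is bounded below outside $B_{5/6}$ by (F2). The maximum principle gives $|v|\le C\hat S^D_{\eta,t}$.

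By Corollary 5.1, it follows that $|v|\le Cd_\Omega^s$ in $Q_{5/8}$. Lemma 6.1, with a small fixed $R$, now yields $\|v\|_{C^s_p(Q_{1/2})}\le C$. Together with Step 1, this proves (i). ∎

*Proof of Theorem 1.1(ii).* Let $D$ be the union of $\Omega\cap B_{4/5}$ and the balls of radius $\kappa r$ in $\Omega\cap B_r(x)$ provided by fatness, for $x\in\Omega\cap B_{4/5}$ and $r\le\frac18$. Then $D\subset\Omega\cap B_1$. The set $D$ is fat. Indeed, at a point of the ball belonging to $(x,r)$, use that ball for scales below $2r$, and the other balls belonging to $x$ for larger scales.

Let $J=\frac\lambda2\Gamma_1$ and $K'=K-J(x-y)$. Since $J(h)|h|^{d+2s}\le\lambda(1\wedge|h|)$, the kernel $K'$ satisfies (A2) with the same frozen kernels and a larger Dini modulus. In $(-1,0)\times D$,
$$\partial_tu-\mathcal L'_tu+\|J\|_1u=f+J*u\ge c\,U(t),\qquad U(t):=\int u(t,y)\langle y\rangle^{-d-2s}\,dy .$$
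As $u\ge0$, the maximum principle gives
$$u(t,x)\ge c\int_{-1}^t\hat S^{K',D}_{\tau,t}(x)\,U(\tau)\,d\tau .$$
For $x\in B_{1/2}$ we have $\hat S^{K',D}_{\tau,t}(x)\ge c\,(1\wedge d_\Omega^s(x)(t-\tau)^{-1/2})$. This follows from Corollary 5.1 if $d_\Omega(x)<\frac18$, and from (F2) otherwise. This proves (ii). ∎

## 7. Counterexamples

For a kernel (1.7), condition (A2) holds with $K_\xi=K$, and $V=V_\xi$ does not depend on $\xi$. By Corollary 5.1,

$$
u(t,x)\asymp V(t,-1;d_\Omega(x)).\tag{7.1}
$$

The kernels in (i) and (ii) below are even in $t$. For them, $V(0,-1;\delta)=V(0,1;\delta)=\sigma(1)$ in the notation of Section 3.

### 7.1. Sharpness of the Dini condition

*Proof of Theorem 1.3(i).* Let
$$A^\pm(t,\rho)=1\pm\vartheta(|t|)\min\{1,\rho^{2s}/|t|\}.$$
To check the modulus of continuity, put $k(t)=\min\{1,\rho^{2s}/t\}$. For $0<t<t'$,
$$\vartheta(t')k(t')-\vartheta(t)k(t)=(\vartheta(t')-\vartheta(t))\,k(t')-\vartheta(t)\,(k(t)-k(t')).$$
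We have $0\le k(t)-k(t')\le(t'-t)/t'$. By concavity, both products on the right lie in $[0,\vartheta(t'-t)]$. So $A^\pm$ has modulus $\vartheta$.

The marginals are
$$a^\pm(t,\rho)=\int_{\mathbb R^{d-1}}\frac{A^\pm\big(t,\rho\sqrt{1+|z|^2}\big)}{(1+|z|^2)^{(d+2s)/2}}\,dz=c_0\pm\vartheta(t)\,\psi(\rho/r),$$
where $\psi$ is continuous, positive and nondecreasing, with $\psi(0+)=0$.

Let $b=\rho_+^s$ and $g(h)=\Delta_hb(1)$. Then $g<0$ on $(0,h_0)$ and $g>0$ on $(h_0,\infty)$, where $h_0=2^{1/s}-1$. Also $\int_0^\infty g(h)h^{-1-2s}dh=0$, because $b$ is $s$-harmonic on $(0,\infty)$. Hence, for $\rho>0$,
$$\ell_tb(\rho)=\pm\vartheta(t)\,\rho^{-s}\,\Psi(\rho/r),\qquad\Psi(\rho)=\int_0^\infty g(h)\big(\psi(\rho h)-\psi(\rho h_0)\big)\frac{dh}{h^{1+2s}}.$$
The integrand is nonnegative, and it is positive for small $h$. So $\Psi$ is a positive continuous function. Lemma 3.2 and (3.1) give $\pm(\log m_b)'\ge c\,\vartheta(t)/t$. Therefore
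$$\pm\log\frac{\sigma(1)}{\delta^s}\ge c\int_{\delta^{2s}}^1\vartheta(t)\frac{dt}t-C\longrightarrow\infty\qquad\text{as }\delta\to0 .$$
The claim follows from (7.1). ∎

### 7.2. The range of exponents

*Proof of Theorem 1.3(ii).* The restriction on $\gamma$ follows from (7.1), Proposition 3.4 and time reversal. For the converse, we use self-similar coefficients $A(t,\rho)=\mathsf A(\rho/|t|^{1/(2s)})$.

**Step 1: the exponent exists and is continuous.** By scaling, $V(0,t;\delta)=v(\delta/r)$ for a nondecreasing function $v$. Apply Lemma 2.2 in $H$ with $\eta=0$, $t=\delta_2^{2s}$, $T=1$, $y=\delta_1\delta_2e_d$ and $z=\delta_2e_d$. It gives
$$v(\delta_1\delta_2)\asymp v(\delta_1)v(\delta_2)\qquad\text{for }\delta_1,\delta_2\in(0,1].$$
So $F(x)=-\log v(e^{-x})$ is monotone and additive up to a bounded error. The limit $\lim_nF(nx)/n$ is then linear in $x$ and at bounded distance from $F$. Thus $v(\delta)\asymp\delta^{\gamma(\mathsf A)}$ for some $\gamma(\mathsf A)\ge0$.

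Now apply Proposition 4.2 with $D=H$ and the constant function $\omega=\|\mathsf A-\mathsf A'\|_\infty\le\frac14$. Letting $\delta\to0$, we get $|\gamma(\mathsf A)-\gamma(\mathsf A')|\le C\|\mathsf A-\mathsf A'\|_\infty$. Hence $\gamma$ is continuous along line segments of profiles. It remains to show that $\gamma(\mathsf A)$ comes arbitrarily close to both endpoints.

**Step 2: a criterion.** Define
$$\mathcal G\phi(\rho)=\frac12\int_{\mathbb R^d}\Delta_{h_d}\phi(\rho)\,\frac{\mathsf A(|h|)}{|h|^{d+2s}}\,dh-\frac{\rho\,\phi'(\rho)}{2s}.$$
Then $(\partial_t+\ell_t)\big[t^\theta\phi(\rho/r)\big]=t^{\theta-1}(\theta\phi+\mathcal G\phi)(\rho/r)$.

Let $\phi\ge0$ be smooth with bounded derivatives, positive on $[1,2]$, and of growth order less than $2s$. By (3.1), $n(t)=\int\phi(\rho/r)\mu_t(\rho)\,d\rho\asymp\sigma(t)$ on $[\delta^{2s},1]$. Dynkin's formula gives two implications.

- If $\mathcal G\phi\le-\theta\phi$ on $[0,\infty)$, then $t^\theta n(t)$ is nonincreasing. Hence $\gamma(\mathsf A)\ge2s\theta$.
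- If $\mathcal G\phi\ge-\theta\phi$ on $[0,\infty)$ and $\phi=0$ on $(-\infty,0]$, then $t^\theta n(t)$ is nondecreasing. Hence $\gamma(\mathsf A)\le2s\theta$.

**Step 3: large exponents.** Let $0<\beta<\min\{1,2s\}$. Let $\phi=(1+\rho)^\beta$ for $\rho\ge-\frac12$, extended to the left as a smooth, bounded, nonnegative function. Take $\mathsf A=N\mathbf 1_{(0,1/2)}+N^{-1}$. By the strict concavity of $(1+\rho)^\beta$, for $\rho\ge0$,
$$\frac{\mathcal G\phi}\phi\le-\frac\beta{2s}+\frac\beta{2s(1+\rho)}-\frac{cN}{(1+\rho)^2}+\frac CN\le-\frac\beta{2s}+\frac{C'}N,$$
with constants independent of $N$. Thus $\gamma(\mathsf A)\ge\beta-2sC'/N$.

**Step 4: small exponents.** Let $\theta>0$ and $c_1=|B_2\cap\{h_d\ge1\}|/|B_2|$. Choose a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,0]$, $\phi=1$ on $[1,\infty)$, and $\rho\phi'\le sc_1\theta$. This is possible because $\int_0^1d\rho/\rho=\infty$. Take
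$$\mathsf A(\rho)=\theta|B_2|^{-1}\rho^{d+2s}\mathbf 1_{(0,2)}(\rho)+\lambda .$$
For $\rho\ge0$ and sufficiently small $\lambda>0$,
$$\mathcal G\phi\ge\theta(c_1-\phi)-\tfrac12c_1\theta-C_\phi\lambda\ge-\theta\phi .$$
Thus $\gamma(\mathsf A)\le2s\theta$. ∎

### 7.3. Failure at every time

The idea is to offer, at each scale, a periodic sequence of jumps of rapidly decreasing size. One favorable jump then protects the process for the rest of the period.

Let $W$ be a symmetric pure jump process with independent increments on a compact time interval, starting at $0$. Suppose its final value $W_{\rm end}$ has variance at most $v$. Then

$$
\mathbb P(\inf W\ge-x)\ge\mathbb P(|W_{\rm end}|\le x)\ge c\,(1\wedge x/\sqrt v),\tag{7.2}
$$

with an absolute constant $c$. The first inequality is Lévy's reflection inequality. For the second, use $\mathbb Ee^{i\zeta W_{\rm end}}\ge e^{-v\zeta^2/2}$ and
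$$\mathbf 1_{|w|\le x}\ge(1-|w|/x)_+=\int_{\mathbb R}e^{i\zeta w/x}\,\frac{1-\cos\zeta}{\pi\zeta^2}\,d\zeta .$$

*Proof of Theorem 1.3(iii).* **Step 1: the kernel.** Let $N\in\mathbb N$ be large, and choose $M$ with $M^{1-s}\ge2^N$ and $M^{2s}\ge6N$. For $k\ge1$, put $r_k=M^{-k}$ and $T_k=r_k^{2s}$. The *slots of level $k$* are the intervals $[iT_k/N,(i+1)T_k/N)$, $i\in\mathbb Z$. Such a slot has *type* $j=i\bmod N\in\{0,\dots,N-1\}$. Let $j_k(t)$ be the type of the slot of level $k$ containing $t$. Define
$$U_{k,j}=\{2^{-j}r_k<|h|<2^{1-j}r_k\},\qquad K_0(t,h)=\frac{M^{2s-2}}{|h|^{d+2s}}+\sum_{k\ge1}\frac N{T_k}\,\frac{\mathbf 1_{U_{k,j_k(t)}}(h)}{|U_{k,j_k(t)}|}.$$
Annuli of different levels are disjoint, so $K_0$ has the form (1.7). We call the first term the background. Level $k$ produces, on average, one jump in each of its slots.

**Step 2: passing one scale.** In this step, constants depend only on $d$ and $s$. We claim that for every $t$ and $k$ there is $t'\in(t,t+3T_k]$ with the following property. If the one-dimensional process is at a position $\ge r_{k+1}$ at time $t$, then with probability at least $c\sqrt N\,M^{-s}$ it stays nonnegative until $t'$ and ends at a position $\ge r_k$.

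Let $I$ be the first complete slot of level $k$ after $t$, and let $j$ be its type. Let $I'$ be the next slot of level $k$ and type $0$, and let $t'$ be its right endpoint. We split the jumps into three independent families.

*Coarse jumps* are those of levels below $k$ and the background jumps longer than $r_k$. Their mean number in $(t,t')$ is bounded. So with probability at least $c$ there are none.

*Fine jumps* are those of levels above $k$ and the remaining background jumps. Level $l$ contributes variance at most $6r_l^2$ per period $T_l$. So over a time $L\ge T_{k+1}$, the fine jumps have total variance at most $CLr_{k+1}^{2-2s}$.

- From $t$ to the end of $I$, take $L=2T_k/N$. The variance is at most $Cr_{k+1}^2M^{2s}/N$. By (7.2), the fine increment stays $\ge-r_{k+1}$ with probability at least $c\sqrt N\,M^{-s}$.
- From the end of $I$ to $t'$, take $L=T_k$. The variance is at most $Cr_k^2M^{2s-2}\le C4^{-N}r_k^2$. So this further increment stays $\ge-2^{-N}r_k$ with probability at least $c$.

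For the *jumps of level $k$* we require the following.

- There is no jump between $t$ and $I$.
- There is exactly one jump in $I$, and it has $h_d\ge2^{-j}r_k$.
- Between $I$ and $I'$, the increment stays $\ge-2^{-j-1}r_k$.
- There is exactly one jump in $I'$, and it has $h_d\ge r_k$.

These four events are independent, and each has probability at least $c$. For the third we use (7.2): only types greater than $j$ occur between $I$ and $I'$, so the variance there is at most $C4^{-j}r_k^2$.

Suppose all the events above occur. Then the process is nonnegative until the end of $I$, at which time it is at least $2^{-j}r_k$. Afterwards it loses at most $2^{-j-1}r_k+2^{-N}r_k\le2^{-j}r_k$, and it gains at least $r_k$ in $I'$. This proves the claim.

**Step 3: iteration.** Fix $N$ with $c\sqrt N\ge2$. Apply the claim for $k=n-1,\dots,1$, which takes total time at most $3\sum_kT_k\le1$. By (F2), a process starting above $r_1$ survives for unit time with probability at least some $c'>0$. Hence, for every $t$,
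$$V(t,t+1;r_n)\ge c'(2M^{-s})^{n-1}.$$
By monotonicity in $\delta$, it follows that $V(t,t+1;\delta)\ge c''\delta^{s-\varepsilon}$ for all $t$ and all $\delta\le1$, where $\varepsilon=\log2/\log M$.

For the kernel $K_0(-t,h)$, the same bound holds for $V(t,t-1;\delta)$. Since $V(t,-1;\delta)\ge V(t,t-1;\delta)$ for $t\in(-1,0]$, the result follows from (7.1). ∎
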